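\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{crl}[thm]{Corollary}
\numberwithin{equation}{section}
\def\CC{{\mathbb C}}\def\PP{{\mathbb P}}\def\ZZ{{\mathbb Z}}\def\GG{{\mathbb G}}
\def\cA{{\cal A}}\def\cE{{\cal E}}\def\cF{{\cal F}}\def\cG{{\cal G}}
\def\cK{{\cal K}}\def\cM{{\cal M}}\def\cO{{\cal O}}\def\cX{{\cal X}}
\def\vv{{\bf v}}\def\ww{{\bf w}}
\def\la{\langle}\def\ra{\rangle}\def\ot{\otimes}\def\e{\epsilon}
\DeclareMathOperator{\Sym}{Sym}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\ch}{ch}

\begin{document}
\title{Quadrics of rank five and O'Grady's symplectic double covers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
A general $K3$ surface of degree $2$ is a double plane. O'Grady~\cite{og} asked for the analogue in higher dimension. Let $X$ be a deformation of $(K3)^{[n]}$ and let $H$ be an ample divisor whose class $h$ has square $2$ for Beauville's form. His L Conjecture predicts that for general $(X,H)$ the system $|H|$ is free, that $X\to|H|^{\vee}$ has degree $2$ onto its image, and that the covering involution acts on $H^2(X)$ by
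$$R_h(\gamma):=-\gamma+(\gamma,h)h.$$
The main result of~\cite{og} establishes this behaviour for certain moduli spaces of sheaves of dimension $4$, $6$ and $8$, by identifying $|H|^{\vee}$ with a linear system of quadrics. We give a short proof of that result which is the same in all three dimensions.

Let $S$ be a complex $K3$ surface with an ample divisor $D$ and an ample line bundle $L$. We assume throughout that $L^2=2g-2$ with $5\le g\le 8$, and that
\begin{equation}\label{hyp}
\mbox{$L\cdot D$ divides $D'\cdot D$ for every divisor $D'$ on $S$.}
\end{equation}
For example we may take ${\rm Pic}(S)=\ZZ L$. The system $|L|$ embeds $S$ in $\PP^g$~\cite{sd}. Let $\eta\in H^4(S;\ZZ)$ be the class of a point, and let $\cM$ be the moduli space of $D$-semistable sheaves with Mukai vector
$$\vv:=2+c_1(L)+2\eta.$$
It is a deformation of $(K3)^{[n]}$ with $n:=g-4$. (For $g=4$ it would be a point.) It carries a divisor class $H$ of square $2$, defined in Subsection~\ref{facts}. It also carries the Mukai reflection $\phi$, which sends a general sheaf $F$ to the dual of the kernel of $H^0(F)\ot\cO_S\to F$.

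A quadric of rank $6$ in $\PP^g$ contains two families of $(g-3)$-planes. Let $\Sigma_0\subset|I_S(2)|$ be the set of quadrics $Q$ of rank $6$ whose vertex misses $S$ and whose planes, in both families, have intersection number $g-1$ with $S$ on $Q$. Let $Y$ be the closure of $\Sigma_0$.

\begin{thm}[O'Grady]\label{main}
In the above situation the following hold.
\begin{itemize}
\item[(1)] $H$ is ample and $|H|$ is free of base points.
\item[(2)] There is an isomorphism $|H|^{\vee}\cong|I_S(2)|$ under which $f\colon\cM\to|H|^{\vee}$ has image $Y$.
\item[(3)] $f\colon\cM\to Y$ is finite of degree $2$, with covering involution $\phi$.
\item[(4)] $\phi$ acts on $H^2(\cM)$ as $R_h$, where $h:=c_1(H)$.
\end{itemize}
\end{thm}

This is Proposition~5.1 of~\cite{og}, together with the cases of Proposition~4.14 and Corollary~4.15 on which it rests. For $g=8$ it is assumed there that $S$ is a linear section of a Grassmannian; we do not need this. We also recover the two complements to the theorem, which come from Propositions~5.3 and~3.3 of~\cite{og}.

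\begin{crl}\label{stein}
Let $W\to Y$ be the finite map in the Stein factorization of the family of $(g-3)$-planes lying on the quadrics of $Y$. Then $f$ lifts to $W$, and the lift identifies $\cM$ with the normalization of $W$.
\end{crl}

\begin{crl}\label{deform}
The conclusions of the L Conjecture hold for all small deformations of $(\cM,H)$. Hence for $n\le4$ the conjecture is true on one irreducible component of the parameter space of couples $(X,H)$.
\end{crl}

The conjecture does not hold on every component; see the discussion after Remark~4.4 of~\cite{deb}.

Following Mukai and O'Grady one attaches to $[F]\in\cM$ a quadric $Q_F\supset S$. The real difficulty is to show that these quadrics span $|I_S(2)|$. O'Grady does this separately for $g=6,7,8$, using a degree computation, two auxiliary bundles, and Mukai's model of $S$ respectively. R\'{\i}os Ortiz, Rojas and Song~\cite{rrs} treat all $g\ge6$, for Picard number one, by appealing to Green's theorem~\cite{green} that the quadrics through a canonical curve are spanned by those of rank at most $4$.

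We replace both arguments by an elementary one. The quadrics of rank at most $4$ form a cone whose dimension is exactly $h^0(L^{2})$, and none of them contains $S$. Thus the cone is a finite cover of $H^0(L^{2})$. Taking a trace along this cover shows that $|I_S(2)|$ is spanned by quadrics of rank $5$. This is done in Section~\ref{five}. Traces along finite maps are of course classical, but we have not met this use of them elsewhere. A quadric of rank $5$ is then easily seen to be a $Q_F$.

The rest of the proof streamlines known constructions. In Section~\ref{invol} we define $\phi$ on the whole of $\cM$ as a derived dual. The regularity of $\phi$ and Items~(1) and~(3) of Lemma~\ref{sections} are due to Markman~\cite{mark}; for the derived description see Yoshioka~\cite{yo1} and Faenzi, Menet and Prieto-Monta\~nez~\cite{fmp}. The Riemann--Roch computation that O'Grady makes on an open subset then applies to all of $\cM$, and his analysis of the two boundary divisors becomes unnecessary. In Section~\ref{linsys} we prove the theorem. The passage between sheaves and quadrics used there comes from~\cite[Section~5]{og}, see also~\cite[Section~2]{rrs}. The corollaries are proved in Section~\ref{compl}. No result of~\cite{og}, \cite{rrs}, \cite{green}, \cite{mark} or~\cite{fmp} is assumed.

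\section{Quadrics of rank five}\label{five}
Define the {\sl degree} of a sheaf $F$ on $S$ to be $(c_1(F)\cdot D)/(L\cdot D)$. It is an integer by~(\ref{hyp}). Non-zero effective divisors have positive degree and $L$ has degree $1$, so
\begin{equation}\label{integral}
\mbox{every curve in $|L|$ is reduced and irreducible.}
\end{equation}
Let $V:=H^0(L)$, let $\mu\colon\Sym^2V\to H^0(L^{2})$ be multiplication, and let $I:=\ker\mu$. Thus $|I_S(2)|=\PP(I)$. By Riemann--Roch $\dim V=g+1$ and $h^0(L^{2})=4g-2$.

\begin{lmm}\label{nofour}
A non-zero element of $I$ has rank at least $5$.
\end{lmm}
\begin{proof}
A quadric of rank at most $4$ can be written as $xy-zw$ with $x,y,z,w\in V$. Suppose that it lies in $I$. If one of the two products is zero then so is the other. Otherwise~(\ref{integral}) shows that $z,w$ are proportional to $x,y$ in some order. Then $zw=cxy$ in $\Sym^2V$, and restricting to $S$ gives $c=1$.
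\end{proof}

\begin{prp}\label{span}
The space $I$ is spanned by its elements of rank $5$.
\end{prp}
\begin{proof}
Let $\lambda$ be a linear form on $\Sym^2V$ which vanishes on the elements of $I$ of rank $5$. We must show that it vanishes on $I$.

The quadrics of rank at most $4$ form an irreducible closed cone $\Omega\subset\Sym^2V$ of dimension $4(g+1)-6=4g-2$. By Lemma~\ref{nofour} it meets $\ker\mu$ only at the origin. Hence
$$(\mu,\lambda)\colon\Omega\longrightarrow H^0(L^{2})\oplus\CC$$
is finite, and its image is a conical hypersurface not containing $(0,1)$. This hypersurface has a homogeneous equation
$$P(s,t)=t^m-a(s)t^{m-1}+\cdots,$$
where $m\ge1$ and $a$ is a linear form on $H^0(L^{2})$.

Let $x\in V$. The roots of $P(\mu(x^2),t)$ are the numbers $\lambda(Q)$ for $Q\in\Omega$ with $\mu(Q)=\mu(x^2)$. For such a $Q$ the difference $Q-x^2$ lies in $I$ and has rank at most $5$. It is therefore zero or of rank $5$, and in both cases $\lambda(Q)=\lambda(x^2)$. So all the roots are equal, and summing them we get
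$$a(\mu(x^2))=m\lambda(x^2).$$
Squares span $\Sym^2V$. Hence $m\lambda=a\circ\mu$, which vanishes on $I$.
\end{proof}

\section{The involution}\label{invol}
\subsection{Moduli of sheaves}\label{facts}
For a cohomology class $\alpha$ of even degree, $\alpha^{\vee}$ is obtained by multiplying the component in $H^{2i}$ by $(-1)^i$. The Mukai vector of a sheaf on $S$ is $v(F):=\ch(F)(1+\eta)$, and Mukai's form is $\la\alpha,\beta\ra:=-\int_S\alpha\beta^{\vee}$. Thus $v(F)=\vv$ means that $F$ has rank $2$, determinant $L$ and $\chi(F)=4$. Given a flat family $\cF$ of sheaves on $S$ over a smooth projective base $T$, with projections $p\colon S\times T\to S$ and $\pi\colon S\times T\to T$, set
$$\theta_{\cF}(\alpha):=\pi_*\big[\ch(\cF)\,p^*((1+\eta)\alpha^{\vee})\big]_6\in H^2(T),$$
where $[\ ]_6$ is the component in $H^6$.

A torsion-free sheaf of degree $1$ is semistable if and only if no subsheaf of smaller rank has positive degree, and it is then slope-stable. In particular $D$ lies on no wall for $\vv$. We will use the following standard results.
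\begin{itemize}
\item[(a)] If stable sheaves with Mukai vector $\ww$ exist, their moduli space has dimension $\la\ww,\ww\ra+2$. In particular $\la\ww,\ww\ra\ge-2$~\cite{mukai}.
\item[(b)] $\cM$ is a projective irreducible symplectic manifold, deformation equivalent to $(K3)^{[n]}$. There is a surjection $\theta\colon\vv^{\bot}\to H^2(\cM;\ZZ)$ taking Mukai's form to Beauville's. If $c\colon T\to\cM$ is the classifying map of a family $\cF$, then $c^*\theta(\alpha)=\theta_{\cF}(\alpha)$ for $\alpha\in\vv^{\bot}$. See~\cite{mukai} for $n=1$, and~\cite{og97,yo2} for $n\ge2$.
\item[(c)] A line bundle of square $2$ on a deformation of $(K3)^{[n]}$ has Euler characteristic $\binom{n+2}{2}$~\cite[Lemma~5.1]{egl}.
\item[(d)] The subsheaves of colength $k$ in a rank-two bundle on $S$ depend on $3k$ parameters~\cite[Theorem~6.A.1]{hl}.
\end{itemize}
The class $\eta-1$ is orthogonal to $\vv$ and has square $2$. One defines $H$ by
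$$c_1(H)=h:=\theta(\eta-1).$$

We will often use that a line bundle of degree $\le0$ with a non-zero section is trivial. Consequently a torsion-free sheaf of rank $1$ and degree $\le0$ has $h^0\le1$.

\begin{lmm}\label{sections}
Let $[F]\in\cM$ and $A:=H^0(F)$.
\begin{itemize}
\item[(1)] $\dim A=4$ and $h^1(F)=h^2(F)=0$.
\item[(2)] If $\sigma,\tau\in A$ are independent then $\sigma\wedge\tau\in V$ is not zero.
\item[(3)] The evaluation map $A\ot\cO_S\to F$ has a cokernel $N$ of finite length, and its kernel $K$ is a slope-stable bundle.
\end{itemize}
\end{lmm}
\begin{proof}
(1): By stability $H^2(F)=\Hom(F,\cO_S)^{\vee}=0$. If $h^1(F)\ne0$, Serre duality gives a non-split extension $0\to\cO_S\to E\to F\to0$. Since $\la v(E),v(E)\ra=2g-20<-2$, the sheaf $E$ is not stable, by~(a). So it has a subsheaf $E'$ of rank at most $2$ and positive degree. The image of $E'$ in $F$ also has positive degree, hence it has rank $2$ and degree $1$. Therefore $E'$ embeds in $F$ with finite colength. The extension splits over $E'$, so its class comes from $\Ext^1(F/E',\cO_S)=0$, a contradiction.

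(2): Otherwise $\sigma,\tau$ would generate a subsheaf of rank $1$ and degree $\le0$ with two independent sections.

(3): If $\sigma,\tau,\tau'$ are independent then so are $\sigma\wedge\tau$ and $\sigma\wedge\tau'$, by~(2). By~(\ref{integral}) these have finitely many common zeroes, so $N$ has finite length. The kernel $K$ is reflexive, hence locally free, of rank $2$ and degree $-1$. A line bundle of degree $\ge0$ contained in $K$ would have a non-zero map to $\cO_S$, and so would be trivial. This is impossible because $H^0(K)=0$.
\end{proof}

There may be no universal sheaf on $S\times\cM$, so we pass to the $\PP^3$-bundle $c\colon T\to\cM$ with fibre $\PP(H^0(F))$. Universal sheaves exist \'etale locally on $\cM$ and glue up to scalars. Their twists by the tautological $\cO(1)$ therefore glue to a family $\cF$ on $S\times T$ with classifying map $c$. The map $c^*$ is injective on $H^2$, and a map defined on $\cM$ is regular if its composition with $c$ is. By Lemma~\ref{sections} the sheaf $\cA:=\pi_*\cF$ is a bundle of rank $4$ with fibres $H^0(F)$, and the higher direct images of $\cF$ vanish. Grothendieck--Riemann--Roch gives
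\begin{equation}\label{grr}
c_1(\cA)=\theta_{\cF}(1+\eta).
\end{equation}

\subsection{The Mukai reflection}
\begin{prp}\label{reflection}
The Mukai reflection is a regular involution $\phi$ of $\cM$, and it acts on $H^2(\cM)$ as $R_h$. The sheaf $\phi(F)$ is locally free if and only if $F$ is globally generated, and then $\phi(F)=K^{\vee}$. Furthermore $H^0(\phi(F))=A^{\vee}$.
\end{prp}
\begin{proof}
Write $(\ )^*$ for the derived dual. Let $C_F$ be the complex $[A\ot\cO_S\to F]$, placed in degrees $0$ and $1$, and let $G:=C_F^*$. Dualizing the triangles $C_F\to A\ot\cO_S\to F$ and $K\to C_F\to N[-1]$ gives triangles
\begin{equation}\label{triangles}
F^*\to A^{\vee}\ot\cO_S\to G,\qquad\qquad G\to K^{\vee}\to{\cal E}xt^2(N,\cO_S).
\end{equation}
Since $F$ is torsion-free, ${\cal E}xt^2(F,\cO_S)=0$. So the first triangle shows that $G$ has no cohomology sheaves in positive degree. The second then shows that $G$ is a subsheaf of $K^{\vee}$, of colength equal to the length of $N$. Thus $G$ is stable, and it is locally free exactly when $N=0$. Since $v(G)=4(1+\eta)-\vv^{\vee}=\vv$, we may define $\phi(F):=G$.

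We have $H^i(F^*)=H^{2-i}(F)^{\vee}=0$ for $i=0,1$. Hence the first triangle identifies $H^0(G)$ with $A^{\vee}$ and $C_G$ with $F^*$. It follows that $\phi(G)=F$.

Now let $\cG:=[\pi^*\cA\to\cF]^*$ on $S\times T$. Its derived restriction to each $S\times\{t\}$ is the sheaf $\phi(\cF_t)$. So $\cG$ is a sheaf, flat over $T$~\cite[Lemma~3.31]{huy}, with classifying map $\phi\circ c$. Thus $\phi$ is regular. Let $\alpha=a+\beta+b\eta\in\vv^{\bot}$, with $\beta\in H^2(S)$. From $\ch(\cG)=(\pi^*\ch(\cA)-\ch(\cF))^{\vee}$ and~(\ref{grr}) we get
\begin{align*}
\theta_{\cG}(\alpha)&=-(a+b)c_1(\cA)+\theta_{\cF}(\alpha^{\vee})=\theta_{\cF}(-b-\beta-a\eta)\\
&=\theta_{\cF}\big(-\alpha+\la\alpha,\eta-1\ra(\eta-1)\big).
\end{align*}
By~(b) this says that $\phi^*\theta(\alpha)=R_h(\theta(\alpha))$.
\end{proof}

\begin{lmm}\label{dense}
The set $U\subset\cM$ of those $[F]$ for which $F$ and $\phi(F)$ are locally free and not isomorphic is open and dense.
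\end{lmm}
\begin{proof}
If $F$ has colength $k>0$ in its double dual, the latter is stable with Mukai vector $\vv+k\eta$. By~(a) and~(d) such sheaves $F$ depend on at most $(2n-4k)+3k<2n$ parameters. So the locally free sheaves form a dense open set, and so do their images under $\phi$. Finally $\phi$ is not the identity, because $R_h$ is not.
\end{proof}

\section{The linear system}\label{linsys}
\subsection{From sheaves to quadrics}
Let $A$ be a vector space with basis $e_1,\dots,e_4$, and let $\e\colon\wedge^2A\to V$ be linear. Put $x_{ij}:=\e(e_i\wedge e_j)$ and
$$\Pf(\e):=x_{12}x_{34}-x_{13}x_{24}+x_{14}x_{23}\in\Sym^2V.$$
Up to a scalar this does not depend on the basis, and every quadric of rank at most $6$ is of this form. The rank of $\Pf(\e)$ is that of the Pl\"ucker quadric restricted to the annihilator of $\ker\e$. So it is $6$ if $\e$ is injective, it is $5$ if $\ker\e$ is spanned by one non-decomposable element, and otherwise it is at most $4$. The first two cases are exactly those in which $\ker\e$ contains no non-zero decomposable element.

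For $[F]\in\cM$ let $\e_F\colon\wedge^2H^0(F)\to V$ be the wedge product and let $Q_F:=\Pf(\e_F)$. This quadric has rank $5$ or $6$ by Item~(2) of Lemma~\ref{sections}. It contains $S$ by the Pl\"ucker relation. Define
$$q\colon\cM\to\PP(I),\qquad q([F]):=[Q_F].$$

\begin{lmm}\label{finite}
The map $q$ is a finite morphism, $q^*\cO(1)=H$, and $H$ is ample.
\end{lmm}
\begin{proof}
Write $\det\cF=L\boxtimes J$ with $J$ a line bundle on $T$, so that $c_1(J)=\theta_{\cF}(\eta)$. Since $\cF$ is locally free outside codimension $2$, the wedge product defines a map $\wedge^2\cA\to V\ot J$ with fibres $\e_F$. Its Pfaffian is a nowhere vanishing map $\det\cA\to I\ot J^2$. Hence $q$ is regular, and by~(\ref{grr})
$$c^*q^*c_1(\cO(1))=2c_1(J)-c_1(\cA)=\theta_{\cF}(\eta-1)=c^*h.$$
Thus $q^*\cO(1)=H$, and in particular $h$ is nef. If $\gamma$ is an ample class then so is $\gamma+\phi^*\gamma=(\gamma,h)h$. As $h$ is nef, the coefficient $(\gamma,h)$ is positive. So $H$ is ample and $q$ is finite.
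\end{proof}

\subsection{From quadrics to sheaves}
Let $Q=\Pf(\e)\in I$ have rank $5$ or $6$. Let $\GG$ be the Grassmannian of two-dimensional quotients of $A$, with tautological sequence
$$0\to\cK\to A\ot\cO_{\GG}\to\cE\to0.$$
The common zero locus $Z\subset S$ of the $x_{ij}$ is the intersection of $S$ with the vertex of $Q$. It is finite by~(\ref{integral}). The $x_{ij}$ define a morphism $\rho\colon S\setminus Z\to\GG$. Pull back the tautological sequence and extend the bundles reflexively across $Z$. We get an exact sequence
\begin{equation}\label{four}
0\to K\to A\ot\cO_S\to E\to N\to0,
\end{equation}
where $K$ and $E$ are bundles of rank $2$, $\det E=\det K^{\vee}=L$, and $N$ is supported in $Z$. The wedge product of sections of $E$ induces $\e$ on $A$.

Since $\ker\e$ contains no non-zero decomposable element, $A$ embeds in $H^0(E)$. For the same reason $E$ is stable. Indeed the quotient by a saturated rank-one subsheaf of positive degree would have $h^0\le1$, so three independent elements of $A$ would be sections of that subsheaf, and their wedge products would vanish.

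Suppose that $Q$ has rank $5$. Then $\ker\e$ is spanned by a non-degenerate $\omega\in\wedge^2A$, which we view as an isomorphism $A^{\vee}\to A$. The equality $\e(\omega)=0$ means that the composition $E^{\vee}\to A^{\vee}\ot\cO_S\to A\ot\cO_S\to E$ is zero. So $\omega$ identifies $E^{\vee}$ with $K$ outside $Z$, and therefore everywhere:
\begin{equation}\label{rankfive}
\mbox{if $Q$ has rank $5$ then $K^{\vee}\cong E$.}
\end{equation}

Suppose instead that $Q$ has rank $6$. Then $Q$ is a cone over $\GG$, and $\rho$ is the projection from its vertex. The two families of planes in $\GG$ have classes $c_2(\cE)$ and $c_2(\cK)$. If $Z=\emptyset$, the cones over these planes meet $S$ with intersection numbers $c_2(E)$ and $c_2(K)$, whose sum is $2g-2$ by~(\ref{four}). Hence
\begin{equation}\label{ranksix}
\mbox{if $Q$ has rank $6$ and $Z=\emptyset$, then $[Q]\in\Sigma_0\iff c_2(E)=c_2(K)$.}
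\end{equation}

\begin{lmm}\label{image}
The image of $q$ contains $\Sigma_0$ and all quadrics of rank $5$ in $\PP(I)$.
\end{lmm}
\begin{proof}
For such a quadric $Q$ we have $c_2(E)=c_2(K)$, by~(\ref{rankfive}) or~(\ref{ranksix}). So $\chi(E)=\chi(K)$. Call this number $4+k$; then $N$ has length $2k$ by~(\ref{four}). Choose a quotient of $N$ of length $k$, and let $F$ be the kernel of the map from $E$ to this quotient. Then $F$ is stable with determinant $L$ and $\chi(F)=4$, so $[F]\in\cM$. By construction $A\subset H^0(F)$, and equality holds by Lemma~\ref{sections}. Thus $Q_F=Q$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
Item~(1) follows from Lemma~\ref{finite}, and Item~(4) is part of Proposition~\ref{reflection}.

By Proposition~\ref{span} and Lemma~\ref{image} the image of $q$ spans $\PP(I)$. Hence $q^*\colon I^{\vee}\to H^0(H)$ is injective. By Kodaira vanishing and~(c),
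$$\dim I\ge\binom{g+2}{2}-(4g-2)=\binom{n+2}{2}=h^0(H).$$
So $q^*$ is an isomorphism, and it identifies $f$ with $q$.

Let $[F]\in U$. Then $F$ is locally free and globally generated. For $\e=\e_F$ we therefore have $Z=\emptyset$, $E=F$ and $K^{\vee}=\phi(F)$. These two bundles are not isomorphic, so $Q_F$ has rank $6$ by~(\ref{rankfive}). They have the same Chern classes, so $[Q_F]\in\Sigma_0$ by~(\ref{ranksix}). With Lemma~\ref{image} we get
$$q(U)\subset\Sigma_0\subset q(\cM).$$
Since $U$ is dense, $q(\cM)=Y$. This proves Item~(2).

It remains to show that for $[F]\in U$ the fibre of $q$ through $[F]$ is $\{[F],[\phi(F)]\}$. We have $\phi(F)=\rho^*\cK^{\vee}$ and $H^0(\phi(F))=A^{\vee}$. Hence $\e_{\phi(F)}$ is the composition of $\e_F$ with the duality $\wedge^2A^{\vee}\cong\wedge^2A$. The duality preserves the Pl\"ucker quadric, so $q([\phi(F)])=q([F])$.

Conversely let $q([F'])=q([F])$. Then $\e_{F'}$ gives a second identification of the base of the cone $Q_F$ with $\GG$. Every automorphism of $\GG$ either preserves $\cE$ and $\cK^{\vee}$ or exchanges them. So outside a finite set $F'$ is isomorphic to $F$ or to $\phi(F)$, and its double dual is one of these two bundles. Since $\chi(F')=4$, the sheaf $F'$ equals its double dual. This proves Item~(3).\qed

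\section{Proof of the corollaries}\label{compl}
\subsection{Proof of Corollary~\ref{stein}}
The quadrics of $Y$ have rank $5$ or $6$. The map $W\to Y$ is \'etale of degree $2$ over those of rank $6$, and has a single point over each of the others. Hence every irreducible component of $W$ dominates $Y$.

To $[F]\in U$ associate the family of $(g-3)$-planes in $Q_F$ which are cones over the zero loci of sections of $\cE$. The sheaves $F$ and $\phi(F)$ give different families. We obtain a bijective morphism from $U$ to the part of $W$ lying over the dense open set $q(U)$. So $W$ is irreducible, and birational to $\cM$ over $Y$. As $\cM$ is smooth and finite over $Y$, it is the normalization of $W$.\qed

\subsection{Proof of Corollary~\ref{deform}}
Let $\cX\to B$ be the universal deformation of $(\cM,H)$, with fibres $(X_t,H_t)$; we shrink $B$ when necessary. The involution $\phi$ acts on this family. By Local Torelli~\cite{beau} the period map embeds $B$ in $\PP(h^{\bot})$, on which $R_h$ acts trivially. Hence $\phi$ extends to a family of involutions $\phi_t$ of the $X_t$, acting on $H^2(X_t)$ as $R_{h_t}$.

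The $H_t$ are ample, so by Kodaira vanishing the spaces $H^0(H_t)$ form a vector bundle on $B$. Thus $|H_t|$ is free, and the maps $f_t\colon X_t\to|H_t|^{\vee}$ fit together into a finite map over $B$. Each $\phi_t$ induces a projective transformation of $|H_t|^{\vee}$ whose square is the identity. It depends continuously on $t$, and it is the identity for $t=0$ because the image of $f$ spans $|H|^{\vee}$. So it is the identity for all $t$. Therefore $f_t\circ\phi_t=f_t$ and $\deg f_t\ge2$. On the other hand a general fibre of $f$ has length $2$, and the length of the fibres of a finite map is upper semicontinuous. Hence $\deg f_t=2$.

Finally consider the Hilbert scheme parametrizing the couples $(X,H)$, embedded by a fixed multiple of $H$. The conditions just verified are constructible, and they hold on a classical neighbourhood of $(\cM,H)$. So they hold on a dense Zariski-open subset of the irreducible component containing $(\cM,H)$.\qed

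\end{document}
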